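\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\hDT}{\widehat{\mathrm{DT}}}
\newcommand{\hPT}{\widehat{\mathrm{PT}}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
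\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}

\title{\bf Curve counting across a torsion class:\\ the range of the DT/PT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Toda and of Stoppa and Thomas, the Euler characteristics of Hilbert schemes of curves on a 3-fold agree with those of the moduli spaces of stable pairs, up to a universal factor. Stable pairs come from the torsion class of 0-dimensional sheaves, and other torsion classes $\tT$ of sheaves of dimension at most one give similar theories. On an arbitrary smooth projective 3-fold $X$, we prove that the correspondence holds for $\tT$ in all ranks if and only if $\tT\otimes\omega_X=\tT$. In that case it holds for Hodge structures modulo Tate twists. We also prove that Calabi-Yau 3-folds are the only 3-folds on which the rank one correspondence holds, cycle by cycle, for every $\tT$.
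\end{abstract}

\section{Introduction}
This paper determines which walls can be crossed in the Euler characteristic version of the DT/PT correspondence, when nothing is assumed about the canonical bundle. Throughout, $X$ is a connected smooth projective 3-fold over $\CC$.

\subsection{DT/PT correspondence}
Let $I_n(X,\beta)$ be the Hilbert scheme of subschemes $Z\subset X$ of dimension at most one with $[Z]=\beta$ and $\chi(\oO_Z)=n$. Let $P_n(X,\beta)$ be the moduli space of stable pairs of Pandharipande and Thomas~\cite{PT}. When $X$ is Calabi-Yau, Toda~\cite[Theorem~1.2]{To1} proved
\begin{align}\label{classical}
\sum_{n,\beta}\chi(I_n(X,\beta))x^ny^\beta
=M(x)^{\chi(X)}\sum_{n,\beta}\chi(P_n(X,\beta))x^ny^\beta,
\end{align}
where $M(x)$ is the MacMahon function. He deduced this from a more general statement~\cite[Theorem~3.13]{To1}: on a Calabi-Yau 3-fold, a suitably reduced series is unchanged across walls formed by sheaves of dimension at most one.

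Stoppa and Thomas~\cite{ST} proved (\ref{classical}) for every $X$. In rank $r$ the factor becomes $M(x)^{r\chi(X)}$, see~\cite{GK} for Euler characteristics and~\cite{To2,BR} for virtual counts. The rank one identity for virtual counts on Calabi-Yau 3-folds is due to Bridgeland~\cite{Br1}, and refinements of it are studied in~\cite{Ch,KLT}.

\subsection{Pairs attached to a torsion class}
Let $\tT\subset\Coh_{\le1}(X)$ be closed under quotients and extensions and contain all 0-dimensional sheaves. We assume that $\tT$ is \emph{admissible}. This is a finiteness condition (Definition~\ref{def:adm}) which ensures that the series below exist. Let $G\neq0$ be a reflexive sheaf with trivial determinant.

A \emph{$\tT$-pair} framed by $G$ is a complex $E$ with cohomology in degrees $0$ and $1$, together with an embedding $\hH^0(E)\subset G$ whose cokernel has dimension at most one, such that
$$\hH^1(E)\in\tT,\qquad \Hom(F[-1],E)=0\ \text{ for all }F\in\tT.$$
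For $G=\oO_X$ this is the notion of Beentjes, Calabrese and Rennemo~\cite{BCR}. It gives stable pairs when $\tT=\Coh_0(X)$, and it includes the pairs of Bryan and Steinberg~\cite{BS}. Such pairs on non-Calabi-Yau 3-folds are considered by P\u{a}durariu~\cite{Pa}.

Let $P^{\tT}_n(G,\beta)$ be the space of $\tT$-pairs of class $(n,\beta)$, and let $\Quot_n(G,\beta)$ be the scheme of quotients of $G$ of that class. We put
\begin{align*}
\hDT(G)&=\sum_{n,\beta}\chi(\Quot_n(G,\beta))x^ny^\beta,\\
\hPT{}^{\tT}(G)&=\sum_{n,\beta}\chi(P^{\tT}_n(G,\beta))x^ny^\beta.
\end{align*}

We also use finer coefficients. Put $K=K_0(\mathrm{Var}/\CC)\otimes\QQ$ and $\LL=[\mathbb{A}^1]$. Let $\Lambda$ be the image of $K\otimes_{\QQ[\LL]}\QQ[\LL]_{(\LL-1)}$ in $K\otimes_{\QQ[\LL]}\QQ(\LL)$, and set
$$R=\Lambda/(\LL-1)\Lambda.$$
The Grothendieck group of polarizable rational Hodge structures is free over $\ZZ[\LL^{\pm1}]$. Hence the class of a variety $Y$ in $R$ determines, for each simple Hodge structure $V$, the signed number of Tate twists of $V$ occurring in $H_c^*(Y,\QQ)$. In particular it determines $\chi(Y)$. Taking classes in $R$ in place of Euler characteristics gives series $\DT_R(G)$ and $\PT^{\tT}_R(G)$.

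\subsection{Main theorem}
\begin{thm}\label{main}
Let $X$ be a smooth projective 3-fold and $\tT$ an admissible torsion class. The following are equivalent.
\begin{enumerate}
\item[(i)] $\tT\otimes\omega_X=\tT$.
\item[(ii)] There is a series $A$ such that
$$\hDT(G)=A^{\rk G}\cdot\hPT{}^{\tT}(G)$$
for every vector bundle $G$ with trivial determinant.
\item[(iii)] There is a series $A_{\tT}$ with coefficients in $R$, involving only classes of sheaves in $\tT$, such that
$$\DT_R(G)=A_{\tT}^{\rk G}\cdot\PT_R^{\tT}(G)$$
for every reflexive sheaf $G$ with trivial determinant.
\end{enumerate}
If they hold, then (iii) remains true when $\beta$ runs over effective one-cycles in place of homology classes.
\end{thm}

The class $\Coh_0(X)$ satisfies (i) on every $X$, so (\ref{classical}) is a specialization of (iii). Condition (i) does not ask that $F\otimes\omega_X\cong F$ for individual sheaves $F\in\tT$.

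For example, let $f\colon X\to Y$ be a morphism of projective varieties and $\mu\in\mathbb{R}$. Let $\tT_{f,\mu}$ consist of the sheaves in $\Coh_{\le1}(X)$ whose support has finite image in $Y$ and whose Harder-Narasimhan slopes exceed $\mu$. A subscript $f$ will denote the part of a series with $f_*\beta=0$.

\begin{cor}\label{cor}
If $K_X\cdot C=0$ for every curve $C$ contracted by $f$, then for every $\mu$ we have
$$\frac{\DT_R(\oO_X)}{\DT_R(\oO_X)_f}
=\frac{\PT_R^{\tT_{f,\mu}}(\oO_X)}{\PT_R^{\tT_{f,\mu}}(\oO_X)_f}.$$
\end{cor}

For $f=\mathrm{id}$ this is Toda's identity with coefficients in $R$. The corollary also covers relatively minimal elliptic fibrations with multiple fibers, and Enriques fibrations, where $\omega_X$ is not trivial along the fibers.

Our proof of (ii)$\Rightarrow$(i) uses bundles of large rank, but the condition is visible in rank one too. Say that $\tT$ \emph{satisfies the rank one correspondence} if $\hDT(\oO_X)=A\cdot\hPT{}^{\tT}(\oO_X)$ as series indexed by cycles, for some series $A$ involving only cycles of sheaves in $\tT$. Nothing else is required of $A$.

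\begin{thm}\label{rankone}
(i) Let $f$ be non-constant. The classes $\tT_{f,\mu}$ satisfy the rank one correspondence for all $\mu$ if and only if $K_X\cdot C=0$ for every curve $C$ contracted by $f$.

(ii) All admissible torsion classes on $X$ satisfy the rank one correspondence if and only if $\omega_X\cong\oO_X$.
\end{thm}

We do not know whether each single class with $\tT\otimes\omega_X\ne\tT$ already fails in rank one. We make no claim about virtual classes. The relation $\LL=1$ cannot be dropped from (iii). For a smooth curve $C$, the coefficients of $x^{\chi(\oO_C)+1}y^C$ on the two sides of the classical correspondence are $[\mathrm{Bl}_CX]$ and $[X]+[C]$, which differ by $(\LL-1)[C]$.

\subsection{Idea of the proof of Theorem~\ref{main}}
In the motivic Hall algebra, the Quot schemes and the spaces of $\tT$-pairs are conjugate by the stack $S$ of all sheaves in $\tT$. This kind of identity goes back to~\cite{Br1}, see also~\cite{BS,BCR}. For 0-dimensional sheaves, Stoppa and Thomas~\cite{ST} use Serre duality to interchange two factors under the integral, and thereby remove the conjugation. We follow their idea. In general the integral is only a \emph{twisted} trace: a factor moved from right to left gets tensored with $\omega_X$. Since we move all of $S$ at once, invariance of $\tT$ as a whole is enough. Poles at $\LL=1$ are excluded by a framing argument, a dual form of the pair construction of Joyce and Song~\cite{JS}.

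If $\tT$ is not invariant, the same computation leaves an error term. We pick a minimal sheaf $B$ which distinguishes $\tT$ from $\tT\otimes\omega_X$, and frame by a second syzygy of $B\otimes\omega_X^{-1}$. This isolates $B$ in the error term. In rank one we isolate a sheaf on a curve $C$ in a different way, by attaching many curves to $C$ in prescribed normal directions.

\subsection{Content of the paper}
Section~\ref{sec:pairs} sets up torsion classes and pairs. Section~\ref{sec:main} derives the results above from three wall-crossing statements. Section~\ref{sec:frame} introduces the Hall algebra, and Section~\ref{sec:wall} proves those statements. Two lemmas are postponed to Section~\ref{sec:tech}.

\subsection{Notation and convention}
We fix an ample line bundle $\oO_X(1)$ and write $\omega=\omega_X$. A sheaf $F\in\Coh_{\le1}(X)$ has class $v(F)=(\chi(F),[F])$, degree $d(F)=\oO_X(1)\cdot[F]$ and slope $\chi(F)/d(F)$. The slope of a 0-dimensional sheaf is $+\infty$. The symbol $[F]$ may be read as a homology class or as a cycle, and the arguments apply to both readings. We write $\hom$ and $\ext^i$ for dimensions, and put
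$$\tT^\perp=\{F\in\Coh_{\le1}(X):\Hom(\tT,F)=0\}.$$
A constructible subset of a stack is replaced by the disjoint union of finitely many reduced strata.

\section{Torsion classes and pairs}\label{sec:pairs}
\subsection{Admissible torsion classes}
\begin{defi}\label{def:adm}
An \emph{admissible torsion class} is a full subcategory $\tT$ with $\Coh_0(X)\subset\tT\subset\Coh_{\le1}(X)$, closed under quotients and extensions, such that
\begin{itemize}
\item $\chi$ is bounded below on the sheaves in $\tT$ of any given degree;
\item the sheaves in $\tT$ of any given class form a constructible subset of the stack of coherent sheaves.
\end{itemize}
\end{defi}

The last Harder-Narasimhan factor of a sheaf is a quotient of it. So the first condition bounds the Harder-Narasimhan slopes from below in each degree. Semistable sheaves of bounded degree form a bounded family up to twists by $\oO_X(1)$. It follows that the sheaves in $\tT$ of a given class are bounded, and that for each $d$ there is $a_0$ with
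\begin{align}\label{van}
H^1(X,F(a))=0\qquad(F\in\tT,\ d(F)\le d,\ a\ge a_0).
\end{align}

\begin{exam}
The classes $\Coh_0(X)$ and $\tT_{f,\mu}$ are admissible. For an integral curve $C$, so is the class $\tT_{C,\mu}$ of sheaves whose cycle is a multiple of $C$ and whose Harder-Narasimhan slopes exceed $\mu$. If $\tT$ is admissible, then so is $\tT'=\tT\otimes\omega$.
\end{exam}

Let $d_0$ be the least degree of a sheaf lying in exactly one of $\tT$ and $\tT'$, with $d_0=\infty$ if $\tT=\tT'$. Note that $d_0\ge1$.

\begin{lem}\label{witness}
(i) If $F\in\tT$ and $d(F)<d_0$, then $K_X\cdot[F]=0$.

(ii) Suppose that $d_0<\infty$. For some ordering $(\tT_1,\tT_2)$ of $(\tT,\tT')$, there is a pure sheaf $B\in\tT_1\cap\tT_2^\perp$ of degree $d_0$ such that every non-zero map from a sheaf in $\tT_1$ to $B$ is surjective. In particular $\End(B)=\CC$.
\end{lem}
\begin{proof}
(i) We have $F\otimes\omega^j\in\tT$ for all $j\in\ZZ$. Hence $\chi(F)+jK_X\cdot[F]$ is bounded below.

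(ii) Take a sheaf of degree $d_0$ in $\tT_1$ but not in $\tT_2$, and divide it by its largest subsheaf in $\tT_2$. The result is a non-zero sheaf in $\tT_1\cap\tT_2^\perp$. Every non-zero sheaf in $\tT_1\cap\tT_2^\perp$ is pure and has degree at least $d_0$. Among those of degree $d_0$, choose $B$ with $\chi(B)$ minimal.

Let $B'\subset B$ be the image of a non-zero map from a sheaf in $\tT_1$. Then $B'\in\tT_1\cap\tT_2^\perp$. Thus $d(B')=d_0$ and $\chi(B')\ge\chi(B)$, which forces $B'=B$.
\end{proof}

\subsection{Framed objects}
Let $\bB\subset D^b(\Coh(X))$ consist of the complexes $E$ with cohomology in degrees $0,1$ such that $\hH^1(E)\in\Coh_{\le1}(X)$ and $\hH^0(E)$ has no non-zero subsheaf of dimension at most one. This is the heart of a bounded t-structure, and its subcategory $\Coh_{\le1}(X)[-1]$ is closed under subobjects and quotients~\cite[Section~3.1]{To1}.

Fix a reflexive sheaf $G$ of rank $r\ge1$ with trivial determinant. A \emph{$G$-object} is an object $E\in\bB$ with an embedding $\hH^0(E)\subset G$ whose cokernel lies in $\Coh_{\le1}(X)$. Isomorphisms must respect the embeddings. The class of $E$ is
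$$v(E)=v(G/\hH^0(E))+v(\hH^1(E)),$$
and we write $n(E)$ for its first component. The $G$-objects with $\hH^1(E)=0$ are the points of the Quot schemes. The following lemma is proved in Section~\ref{sec:tech}.

\begin{lem}\label{pairs}
Let $\tT$ be admissible.

(i) Suppose that $E'$ is a subobject of $E$ in $\bB$ with cokernel $F[-1]$, or a quotient with kernel $F[-1]$, where $F\in\Coh_{\le1}(X)$. Then $G$-structures on $E$ and on $E'$ correspond bijectively, and $v(E)=v(E')+v(F)$.

(ii) On $G$-objects with $\hH^1\in\tT$ of a given degree, $n(E)$ is bounded below. Those of a given class form a bounded family.

(iii) Each $G$-object $E$ with $\hH^1(E)\in\tT$ has a unique subobject $F[-1]$ with $F\in\tT$ such that the quotient is a $\tT$-pair.

(iv) Being a $\tT$-pair is a constructible condition, and $\tT$-pairs have no non-trivial automorphisms.
\end{lem}

Thus $P_n^{\tT}(G,\beta)$ is a finite disjoint union of algebraic spaces of finite type, and it has a class in $K$.

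Suppose that $G$ is locally free and $\hH^1(E)$ is 0-dimensional. Then $\Ext^2(\hH^1(E),G)=0$, so the embedding extends to a map $E\to G$. Hence $E$ is a two-term complex $G\to F$ with 0-dimensional cokernel. It is a $\Coh_0(X)$-pair exactly when $F$ has no non-zero 0-dimensional subsheaf (cf.~\cite[Lemma~3.11]{To1}). In particular, for any $\tT$,
\begin{align}\label{degzero}
\text{if $G$ is locally free, the only $\tT$-pair of degree zero is $G$.}
\end{align}

\section{Proof of the Main Theorem}\label{sec:main}
\subsection{Three wall-crossing statements}
We collect here what is needed from Section~\ref{sec:wall}. For $v=(n,\beta)$, write $P_v^{\tT}=P^{\tT}_n(\oO_X,\beta)$.

\begin{thm}\label{summary}
(a) If $\tT$ is admissible and $\tT\otimes\omega=\tT$, then Theorem~\ref{main}~(iii) holds, both for homology classes and for cycles.

(b) Let $\tT$ be admissible with $\tT\neq\tT'$, and take $B$ as in Lemma~\ref{witness}. Let $G,G'$ be vector bundles of equal rank and trivial determinant such that
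\begin{align}\label{detect}
\hom(G,F)-\hom(G',F)=\hom(F,B)
\end{align}
for all $F$ of degree $d_0$ in $\tT$ or in $\tT'$. Then
$$\hDT(G)/\hPT{}^{\tT}(G)\neq\hDT(G')/\hPT{}^{\tT}(G').$$

(c) Take $G=\oO_X$ and index by cycles. Let $\tT_+\subset\tT_-$ be admissible, $C$ an integral curve, and $W$ the set of sheaves of class $(n,C)$ in $\tT_-\cap\tT_+^\perp$. Let the ideal sheaf $I_Z$ be a $\tT_-$-pair, and put $v=v(\oO_Z)+(n,C)$. Assume that $E=I_Z$ whenever $v=v(E)+v(F)$ with $E$ a $\tT_+$-pair or a $\tT_-$-pair and $0\ne F\in\tT_-\cap\tT_+^\perp$. Then
\begin{align*}
&\chi(P^{\tT_+}_v)-\chi(P^{\tT_-}_v)\\
&\qquad=\int_{F\in W}\bigl(\chi(F\otimes\omega)+\hom(I_Z,F)-\hom(I_Z,F\otimes\omega)\bigr)\,d\chi.
\end{align*}
\end{thm}

In (c), $W$ is a constructible subset of the moduli space of rank one torsion free sheaves on $C$.

\subsection{Proof of Theorem~\ref{main}}
Theorem~\ref{summary}~(a) gives (i)$\Rightarrow$(iii) and the last assertion. The implication (iii)$\Rightarrow$(ii) is specialization. It remains to show that (ii) fails if $\tT\neq\tT'$. For this it suffices to construct bundles satisfying (\ref{detect}).

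Choose $a_0$ as in (\ref{van}) for both $\tT$ and $\tT'$ in degree $d_0$. Take an exact sequence
$$0\to G_1\to\oO_X(-a)^{\oplus r_1}\to\oO_X(-b)^{\oplus r_0}\to B\otimes\omega^{-1}\to0$$
with $a\ge\max(a_0,b)$. A pure one-dimensional sheaf on $X$ has homological dimension two, so $G_1$ is a non-zero vector bundle. The bundle
$$G_1'=\oO_X(-a)^{\oplus(r_1-r_0-1)}\oplus\oO_X(-a-(a-b)r_0)$$
has the same rank and determinant as $G_1$.

Let $F$ be a sheaf of degree $d_0$ in $\tT$ or $\tT'$. Riemann-Roch gives $\chi(G_1,F)=\chi(G_1',F)$. By (\ref{van}) we have $\Ext^{i}(G_1',F)=0$ for $i\ge1$. Dimension shifting and Serre duality give
$$\Ext^1(G_1,F)\cong\Ext^3(B\otimes\omega^{-1},F)\cong\Hom(F,B)^\vee,$$
and the higher groups vanish since $\dim F=1$. Therefore
$$\hom(G_1,F)-\hom(G_1',F)=\hom(F,B).$$
The bundles $G=G_1\oplus(\det G_1)^{-1}$ and $G'=G_1'\oplus(\det G_1)^{-1}$ are as required. \qed

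\begin{proof}[Proof of Corollary~\ref{cor}]
Tensoring with $\omega$ preserves the slopes of all contracted sheaves, so $\tT_{f,\mu}$ is invariant. The series $A_{\tT_{f,\mu}}$ involves only contracted classes, and taking the contracted part is a ring homomorphism. Divide the identity (iii) by its contracted part.
\end{proof}

\subsection{Proof of Theorem~\ref{rankone}}
Both `if' statements follow from Theorem~\ref{main}. For the converses we choose an integral curve $C$ and put $k=K_X\cdot C$.

In (i), take $C$ contracted by $f$ with $k\neq0$, and write $\tT_\mu=\tT_{f,\mu}$. In (ii), suppose that $\omega\not\cong\oO_X$. If $\omega$ is not numerically trivial, take any $C$ with $k\neq0$. Otherwise $H^0(X,\omega)=0$, and we take a smooth complete intersection $C$ of sufficiently high degrees. Then $H^0(C,\omega|_C)=0$, so $\omega|_C$ is non-trivial of degree $k=0$. In both cases of (ii), write $\tT_\mu=\tT_{C,\mu}$.

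We will find $\tT_+\subset\tT_-$ which do not both satisfy the rank one correspondence.

\begin{step}
\emph{A curve whose ideal singles out one sheaf on $C$.}

Let $V_0$ be $I_C\otimes\oO_C$ modulo torsion. Fix an exact sequence
$$0\to V'\to V_0\to V''\to0$$
with $V',V''$ torsion free of rank one. For $s\gg0$, choose distinct smooth points $p_1,\dots,p_{3s}$ of $C$. At each $p_i$ choose a non-zero normal vector, viewed as a linear form on $V_0|_{p_i}$. We require that it vanish on $V'$ exactly when $i\le2s$.

By Bertini's theorem there are pairwise disjoint smooth complete intersection curves $\Gamma_i$, such that $\Gamma_i$ meets $C$ only at $p_i$ and has the chosen normal direction there. In case (i) they are not contracted, because $f$ is non-constant. Put $\Gamma=\sum\Gamma_i$, and let $Z=C\cup\Gamma$ be the reduced curve. Then
$$\chi(\oO_Z)=\chi(\oO_\Gamma)+n_0,\qquad n_0=\chi(\oO_C)-3s.$$

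Let $V$ be the image of $I_Z$ in $V_0$. In suitable formal coordinates $t,u,w$ at $p_i$ we have $I_C=(u,w)$ and $I_Z=(tu,w)$. So $V$ is the common kernel of the chosen forms, and there is an exact sequence
$$0\to V'\Bigl(-\sum_{i>2s}p_i\Bigr)\to V\to B_0\to0,
\qquad B_0=V''\Bigl(-\sum_{i\le2s}p_i\Bigr).$$
Put $m=\chi(B_0)=\chi(V'')-2s$. For large $s$, the left term has Euler characteristic $\chi(V')-s>m$.

A pure sheaf $F$ with cycle $C$ is a rank one torsion free $\oO_C$-module, and $\Hom(I_Z,F)=\Hom(V,F)$. A non-zero map between rank one torsion free sheaves is injective. Hence, for such $F$ with $\chi(F)\le m$,
\begin{align}\label{delta}
\hom(I_Z,F)=\begin{cases}1&\text{if }F\cong B_0,\\0&\text{otherwise.}\end{cases}
\end{align}
\end{step}

\begin{step}
\emph{The wall.}

Put $n=m-\max(k,0)$, $\mu=n/d(\oO_C)$ and $\tT_+=\tT_\mu$. If $k\ne0$, let $\tT_-=\tT_{\mu-\varepsilon}$ with $0<\varepsilon\ll1$. If $k=0$, let $\tT_-$ be the extension closure of $\tT_+$ and $B_0$. The latter is closed under quotients, since proper quotients of $B_0$ are 0-dimensional. Its objects are the extensions of an iterated self-extension of $B_0$ by a sheaf in $\tT_+$, so it is admissible.

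The set $W$ of Theorem~\ref{summary}~(c) consists of all pure sheaves of class $(n,C)$ if $k\neq0$, and equals $\{B_0\}$ if $k=0$. By (\ref{delta}),
\begin{align}\label{defect}
\int_{F\in W}\bigl(\hom(I_Z,F)-\hom(I_Z,F\otimes\omega)\bigr)d\chi
=\begin{cases}1&\text{if }k\le0,\\-1&\text{if }k>0.\end{cases}
\end{align}

From now on all cycles are at most $2C+\Gamma$. A sheaf in $\tT_-$ then has cycle $jC$ with $j\le2$, and $\chi\ge jn$. A non-zero sheaf in $\tT_-\cap\tT_+^\perp$ has class $(n,C)$ or $(2n,2C)$.

We have $n=-2s+O(1)$. So for large $s$ we have $n_0<n$ and $n+|k|<\chi(\oO_C)$, and $2n\le\chi(\oO_{Z'})$ for all subschemes $Z'$ with cycle $2C$. Adding the contributions of $\hH^0$ and $\hH^1$ gives the following bounds for $\oO_X$-objects $E$ with $\hH^1(E)\in\tT_-$:
\begin{align}\label{table}
\begin{array}{c|ccccc}
\text{cycle of }E&0&C&2C&\Gamma&C+\Gamma\\ \hline
n(E)\ge&0&n&2n&\chi(\oO_\Gamma)&\chi(\oO_Z)
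\end{array}
\end{align}
Equality holds in the first column only for $\oO_X$. It holds in the last column only for $I_Z$, since $n(E)\ge\chi(\oO_\Gamma)+n>\chi(\oO_Z)$ if $\hH^1(E)$ has cycle $C$.

A quotient of $I_Z$ by a non-zero subobject in $\tT_-[-1]$ would violate one of the last two bounds. So $I_Z$ is a $\tT_-$-pair. Since $\chi(\oO_Z)-n<\chi(\oO_\Gamma)$, the class $(2n,2C)$ cannot be split off from $v(\oO_Z)+(n,C)$. Thus Theorem~\ref{summary}~(c) applies to $Z$. By the first column it also applies to the empty subscheme.
\end{step}

\begin{step}
\emph{Comparison of coefficients.}

Let $\Phi^\pm_\gamma\in\QQ((x))$ be the coefficient of $y^\gamma$ in $\hPT{}^{\tT_\pm}(\oO_X)$. Suppose that $\tT_+$ and $\tT_-$ both satisfy the rank one correspondence. Then, on cycles at most $2C+\Gamma$,
$$\sum_\gamma\Phi^+_\gamma y^\gamma=(1+A_1y^C+A_2y^{2C})\sum_\gamma\Phi^-_\gamma y^\gamma$$
for some Laurent series $A_1,A_2$.

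For $F\in W$, neither $F$ nor $F\otimes\omega$ has sections, because $n+|k|<\chi(\oO_C)$. Theorem~\ref{summary}~(c) for the empty subscheme, together with (\ref{table}), gives
\begin{align*}
A_1&=\Phi^+_C-\Phi^-_C=(n+k)\chi(W)x^n+O(x^{n+1}),\\
A_2&=\Phi^+_{2C}-\Phi^-_{2C}-A_1\Phi^-_C=O(x^{2n}).
\end{align*}
Now take the coefficient of $x^{n+\chi(\oO_Z)}$ in
$$\Phi^+_{2C+\Gamma}-\Phi^-_{2C+\Gamma}=A_1\Phi^-_{C+\Gamma}+A_2\Phi^-_\Gamma.$$
The series $\Phi^-_{C+\Gamma}$ starts with $x^{\chi(\oO_Z)}$. The last term has order at least $2n+\chi(\oO_\Gamma)>n+\chi(\oO_Z)$. So the right side gives $(n+k)\chi(W)$. By Theorem~\ref{summary}~(c) and (\ref{defect}), the left side gives $(n+k)\chi(W)\pm1$. This contradiction proves the theorem. \qed
\end{step}

\section{General framework}\label{sec:frame}
\subsection{Hall algebra}
The stack $\mM$ of objects of $\bB$ is open in Lieblich's stack of complexes~\cite{Lie}. Let $H$ be the Grothendieck group of finite type stacks over $\mM$ with affine stabilizers, with scalars extended to $\QQ(\LL)$. It carries Joyce's associative product~\cite{Jo}. Our convention is that in $a*b$ the factor $a$ parametrizes the subobject. We refer to~\cite{Br2} for the construction, and to~\cite{To2,BCR,Pa} for tilted hearts. The following standard facts involve no Calabi-Yau condition.
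\begin{itemize}
\item $H$ is spanned over $\QQ(\LL)$ by the classes $[Y\to\mM]$ with $Y$ a variety. Forgetting the map gives a linear map $\int\colon H\to K\otimes_{\QQ[\LL]}\QQ(\LL)$.
\item Let varieties $Y_1,Y_2$ parametrize objects $E_1,E_2$. Stratify $Y_1\times Y_2$ so that the groups $\Ext^i(E_2,E_1)$ form vector bundles on each stratum $Y_\alpha$. Then
\begin{align}\label{product}
[Y_1\to\mM]*[Y_2\to\mM]=\sum_\alpha\LL^{-\hom(E_2,E_1)}[V_\alpha\to\mM],
\end{align}
where $V_\alpha\to Y_\alpha$ is the bundle with fibers $\Ext^1(E_2,E_1)$, carrying the universal extension.
\end{itemize}

Following~\cite{Br2}, call an element \emph{regular} if it is a $\QQ[\LL]_{(\LL-1)}$-linear combination of classes of varieties. By (\ref{product}), the regular elements form a subalgebra. On it, $\int$ takes values in $\Lambda$, and its reduction modulo $\LL-1$ is a ring homomorphism
$$I\colon H_{\rm reg}\to R.$$

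We work with series $\sum a_{n,\beta}x^ny^\beta$, where $a_{n,\beta}\in H$, the class $\beta$ is effective or zero, and $n$ is bounded below for each $\beta$. The variables are central, and all maps are applied coefficientwise. For $(a,b)\in\ZZ^2$, let $\tau_{a,b}$ be the automorphism
$$x^ny^\beta\mapsto\LL^{an+b\,d(\beta)}x^ny^\beta.$$
It preserves regularity, and $I\circ\tau_{a,b}=I$. We abbreviate $\tau_a=\tau_{a,0}$.

\subsection{The twisted trace}
Fix the rank $r$. Let $H_0\subset H$ be the subalgebra spanned by families of objects $F[-1]$ with $F\in\Coh_{\le1}(X)$. Define $\rho\colon H_0\to H_0$ by tensoring a family with $\omega$ and multiplying it by $\LL^{-r\chi(F\otimes\omega)}$. This is an algebra automorphism.

\begin{lem}\label{trace}
Let $a\in H_0$, and let $b\in H$ be supported on objects of rank $r$ with $c_1=0$. Then
$$\int b*a=\int\rho(a)*b.$$
\end{lem}
\begin{proof}
We may assume that $a$ and $b$ are classes of varieties, parametrizing objects $N=F[-1]$ and $E$. The objects $E$, $N$ and $N\otimes\omega$ lie in $\bB$, so there are no negative extensions between them. By Serre duality, $\Ext^i(N,E)$ is dual to $\Ext^{3-i}(E,N\otimes\omega)$. Hence $\Ext^j(E,N\otimes\omega)=0$ unless $0\le j\le3$, and
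\begin{align}
&\ext^1(N,E)-\hom(N,E)\notag\\
&\qquad=\ext^1(E,N\otimes\omega)-\hom(E,N\otimes\omega)+\chi(E,N\otimes\omega).\label{serre}
\end{align}
Riemann-Roch gives $\chi(E,N\otimes\omega)=-r\chi(F\otimes\omega)$. Now apply (\ref{product}) to both products, using a common stratification.
\end{proof}

\section{Wall-crossing formula}\label{sec:wall}
\subsection{The basic identity}
Let $\tT$ be admissible. We form three series with coefficients in $H$, placing each object in the term $x^ny^\beta$ given by its class.
\begin{itemize}
\item $S$ is the stack of objects $F[-1]$ with $F\in\tT$.
\item $Q_G$ is the union of the Quot schemes of $G$, mapped to $\mM$ by taking kernels.
\item $P_G$ is the union of the spaces $P_n^{\tT}(G,\beta)$.
\end{itemize}
The series $S$ is invertible, since its degree zero part is $1+O(x)$. The series $Q_G$ is regular, and so is $P_G$ by Lemma~\ref{pairs}~(iv).

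\begin{prop}\label{basic}
We have $Q_G*S=S*P_G$. Consequently
\begin{align}\label{exact}
\int Q_G=\int\rho(S)^{-1}*S*P_G.
\end{align}
\end{prop}
\begin{proof}
The product $Q_G*S$ is the stack of $G$-objects with $\hH^1\in\tT$, by means of the sequence $\hH^0(E)\to E\to\hH^1(E)[-1]$.

Let $F[-1]\to E\to E'$ be a point of $S*P_G$. By Lemma~\ref{pairs}~(i), $E$ is a $G$-object. The sheaf $\hH^1(E)$ is an extension of $\hH^1(E')$ by a quotient of $F$, so it lies in $\tT$. After stratifying to make the cohomology sheaves flat, we obtain a morphism from $S*P_G$ to $Q_G*S$ over $\mM$. It is an equivalence on $\CC$-points by Lemma~\ref{pairs}~(iii). Hence the two classes agree.

Finally, apply Lemma~\ref{trace} to $Q_G=(S*P_G)*S^{-1}$.
\end{proof}

The next lemma does not require $\tT$ to be invariant. Its proof is in Section~\ref{sec:tech}.

\begin{lem}\label{regular}
The series $J_{a,b}=S^{-1}*\tau_{a,b}(S)$ is regular for all $(a,b)\in\ZZ^2$. If $A_{\tT}=I(J_{1,0})$, then $I(J_{r,0})=A_{\tT}^r$.
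\end{lem}

Since $\tT$ is closed under direct sums, $A_{\tT}$ involves only classes of sheaves in $\tT$.

\subsection{Invariant torsion classes}
\begin{proof}[Proof of Theorem~\ref{summary}~(a)]
By Lemma~\ref{witness}~(i), tensoring with $\omega$ permutes the sheaves in $\tT$ of each class. Hence $\rho(S)=\tau_{-r}(S)$, and
$$\rho(S)^{-1}*S=\tau_{-r}(J_{r,0}).$$
So (\ref{exact}) reads $\int Q_G=\int\tau_{-r}(J_{r,0})*P_G$. All three series are regular. Reducing modulo $\LL-1$ gives $I(Q_G)=A_{\tT}^r\,I(P_G)$.
\end{proof}

\subsection{The first error term}
\begin{proof}[Proof of Theorem~\ref{summary}~(b)]
We discard all terms of degree greater than $d_0$. By Lemma~\ref{witness}~(i), the difference
$$\eta=\rho(S)-\tau_{-r}(S)$$
is concentrated in degree $d_0$. The part coming from $\rho(S)$ parametrizes sheaves in $\tT'$, and the other part parametrizes sheaves in $\tT$. Let $S_0$ be the degree zero part of $S$, and put $U=\tau_{-r}(S_0)^{-1}$. Then
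$$\rho(S)^{-1}=\tau_{-r}(S)^{-1}-U*\eta*U.$$
Put $\theta=U*\eta*U*S_0$. This series depends on $G$ only through $r$. By (\ref{exact}) and (\ref{degzero}),
\begin{align}\label{error}
\int Q_G=\int\tau_{-r}(J_{r,0})*P_G-\int\theta*[G],
\end{align}
where $[G]$ is the class of a point mapping to $G$.

The first two terms of (\ref{error}) have coefficients in $\Lambda$, so the last one does too. Let $D_G$ be the image of $\int\theta*[G]$ under $\chi\colon\Lambda\to\QQ$. The degree zero part of $\hPT{}^{\tT}(G)$ is $1$, so
$$\hDT(G)/\hPT{}^{\tT}(G)=\chi(A_{\tT})^r-D_G.$$
We must show that $D_G\ne D_{G'}$.

Each coefficient of $\theta$ is a combination of families of filtered sheaves $F_1\subset F_2\subset F$. Here $F_1$ and $F/F_2$ are 0-dimensional, and $F_2/F_1$ comes from $\eta$. In particular $F$ has degree $d_0$ and lies in $\tT$ or $\tT'$. By (\ref{product}), $\int\theta*[G]$ is the integral of $\theta$ with weight $\LL^{\hom(G,F)}$. By (\ref{detect}), the difference $\int\theta*[G]-\int\theta*[G']$ is the integral of $\theta$ with weight
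\begin{align}\label{weight}
\LL^{\hom(G',F)}\bigl(\LL^{\hom(F,B)}-1\bigr).
\end{align}

Suppose that this weight is non-zero. Since $B$ is pure, a non-zero map $F\to B$ kills $F_1$ and does not kill $F_2$. So $\Hom(F_2/F_1,B)\ne0$. By Lemma~\ref{witness}~(ii), only the $\tT_1$-part of $\eta$ can contribute, and $F_2/F_1$ surjects onto $B$. The degrees agree, so $[F]=[B]$ and $\chi(F)\ge\chi(B)$. Equality holds only if $F_1=0$ and $F=F_2\cong B$.

The exponent of $x$ attached to $F$ is $\chi(F)$ if $\tT_1=\tT$, and $\chi(F)-K_X\cdot[B]$ if $\tT_1=\tT'$. So the lowest term of the integral comes from the single sheaf $B$. Since $\End(B)=\CC$, this sheaf occurs in $\eta$ with mass $\pm\LL^j/(\LL-1)$ for some $j$. Its weight (\ref{weight}) is a power of $\LL$ times $\LL-1$. Therefore $D_G-D_{G'}$ has a coefficient equal to $\pm1$.
\end{proof}

\subsection{Simple walls}
\begin{proof}[Proof of Theorem~\ref{summary}~(c)]
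Let $S_\pm$ and $P_\pm$ be the series attached to $\tT_\pm$ and $G=\oO_X$. Let $S_w$ be the stack of objects $F[-1]$ with $F\in\tT_-\cap\tT_+^\perp$. Taking the largest subsheaf in $\tT_+$ gives $S_-=S_+*S_w$. Proposition~\ref{basic} gives $S_+*P_+*S_+^{-1}=S_-*P_-*S_-^{-1}$, and hence
$$P_+*S_w=S_w*P_-.$$
The sheaves in $W$ are simple and admit a universal family. So the coefficient of $S_w$ in class $(n,C)$ is $w=[W\to\mM]/(\LL-1)$. The hypothesis on decompositions of $v$ shows that
$$(P_+)_v-(P_-)_v=w*[I_Z]-[I_Z]*w.$$
By (\ref{product}) and (\ref{serre}), the integral of the right side is the class of $W$ weighted by
$$\frac{\LL^{\hom(I_Z,F)}-\LL^{\hom(I_Z,F\otimes\omega)-\chi(F\otimes\omega)}}{\LL-1}.$$
Taking Euler characteristics gives the stated formula.
\end{proof}

\section{Some technical lemmas}\label{sec:tech}
\subsection{Proof of Lemma~\ref{pairs}}
(i) If $E'$ is a subobject, then $\hH^0(E')=\hH^0(E)$ and the claim is clear. If $E'$ is a quotient, we have the exact sequence
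$$0\to\hH^0(E)\to\hH^0(E')\to F\to\hH^1(E)\to\hH^1(E')\to0.$$
Since $G$ is reflexive, $\Ext^i(N,G)=0$ for $i\le1$ and $N\in\Coh_{\le1}(X)$. So an embedding of $\hH^0(E)$ into $G$ extends uniquely to $\hH^0(E')$. The kernel of the extension embeds into $F$, and therefore vanishes by the definition of $\bB$. Additivity of $v$ follows from the same sequence.

(ii) The Euler characteristics of the quotients of $G$ in $\Coh_{\le1}(X)$ of bounded degree are bounded below, by Grothendieck's boundedness lemma. The same holds for sheaves in $\tT$ by definition. This bounds $n(E)$ from below. It also leaves only finitely many possibilities for the classes of $G/\hH^0(E)$ and $\hH^1(E)$ once $v(E)$ is fixed. Both sheaves then move in bounded families, and so does $E$.

(iii) Let $F[-1]\subset E$ with $F\in\tT$. The quotient is a $G$-object with $\hH^1\in\tT$. By (i) and (ii), both $d(F)$ and $\chi(F)$ are bounded above. So increasing chains of such subobjects stabilize. They are closed under sums, and hence there is a largest one.

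The quotient $E'$ by this largest subobject has no non-zero subobject in $\tT[-1]$, because $\tT$ is closed under extensions. Since $\tT[-1]$ is closed under quotients in $\bB$, we get $\Hom(\tT[-1],E')=0$. Conversely, this vanishing for a quotient forces its kernel to be the largest subobject.

(iv) Among $G$-objects of a given class with $\hH^1\in\tT$, those which are not $\tT$-pairs are the middle terms of the sequences $F[-1]\to E\to E'$ with $0\ne F\in\tT$ and $\hH^1(E')\in\tT$. By (ii) these sequences form a stack of finite type, so its image is constructible.

If $g$ is an automorphism of a $\tT$-pair $E$, then $g-1$ vanishes on $\hH^0(E)$. Hence it factors through a map $\hH^1(E)[-1]\to E$, which is zero. \qed

\subsection{Proof of Lemma~\ref{regular}}
Fix a class $v$ of a sheaf in $\tT$. Let $\Sigma$ be the set of $v'$ such that $v'$ and $v-v'$ are both classes of sheaves in $\tT$. This set is finite. If an element of $\Sigma$ is a sum of classes of sheaves in $\tT$, then each summand lies in $\Sigma$. We may therefore discard all classes outside $\Sigma$, and consider only sheaves in $\tT$ with class in $\Sigma$.

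These sheaves form a bounded family. So do the kernels of all maps $F_1\oplus F_2\to F$ between them. Take $k$ so large that $H^1(X,N(k))=0$ for every member $N$ of either family.

Consider pairs $(F,\xi)$ with $\xi\in H^0(X,F(k))^\vee$. They form a vector bundle of rank $\chi(F)+k\,d(F)$ over $S$, so their stack has class $\tau_{1,k}(S)$. Call a subsheaf $F'\subset F$ \emph{null} if $F'\in\tT$ and $\xi$ vanishes on $H^0(X,F'(k))$. Note that $F/F'\in\tT$, so the classes of $F'$ and $F/F'$ lie in $\Sigma$. Call $(F,\xi)$ \emph{non-degenerate} if its only null subsheaf is zero. This is a constructible condition, since the possible subsheaves lie in finitely many relative Quot schemes.

By the choice of $k$, the sum of two null subsheaves is null. So there is a largest null subsheaf $F'$, and $\xi$ descends to $F/F'$. The descended pair is non-degenerate, because $\tT$ is closed under extensions. Conversely, suppose that $F'\in\tT$ and that $\xi$ is pulled back from a non-degenerate pair on $F/F'$. Any null subsheaf containing $F'$ has null image in $F/F'$, so $F'$ is the largest one. This proves
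$$\tau_{1,k}(S)=S*J,$$
where $J$ is the stack of non-degenerate pairs. In other words $J=J_{1,k}$.

Let $g$ be an automorphism of a non-degenerate pair. The image of $g-1$ lies in $\tT$. By the choice of $k$, every section of its $k$-th twist has the form $(g-1)(s)$, and is thus killed by $\xi$. So the image is null, and $g=1$. Hence $J_{1,k}$ has trivial stabilizers and is regular. The same holds for $J_{1,k+1}$.

Finally, for $\lambda,\lambda'\in\ZZ^2$ we have
$$J_{\lambda+\lambda'}=J_\lambda*\tau_\lambda(J_{\lambda'}),\qquad
J_{-\lambda}=\tau_{-\lambda}(J_\lambda)^{-1}.$$
After our truncation $J_\lambda-1$ is nilpotent, so the inverse of a regular $J_\lambda$ is regular. Thus the $\lambda$ for which $J_\lambda$ is regular form a subgroup of $\ZZ^2$. It contains $(1,k)$ and $(1,k+1)$, so it is all of $\ZZ^2$. Applying $I$ to the first identity gives $I(J_{r,0})=I(J_{1,0})^r$. Since $v$ was arbitrary, the lemma follows. \qed

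\end{document}
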